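\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\vp}{\varphi}
\newcommand{\Eb}{\overline{E}}
\newcommand{\vb}{\overline{v}}

\begin{document}

\title{The effective potential of an $M$-matrix, one edge at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eigenvectors of a sparse symmetric $Z$-matrix decay exponentially away from the wells of an effective potential, at a rate measured by an Agmon distance. Filoche, Mayboroda and Tao proved this with a double commutator identity and Schur's test. We give a one-page proof of their theorem, with the same constants. Each diagonal entry is shared out among the edges at its index, and the estimate then comes down to the inequality $2\sqrt{pq}\,xy\le px^2+qy^2$ on each edge. The argument also applies to Hermitian matrices, and it gives a decay estimate in which the connectivity does not appear.
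\end{abstract}

\maketitle

\section{Introduction: history and motivation}

A quantum particle of energy $E$ is unlikely to be found deep inside a region where the potential $V$ exceeds $E$. Agmon \cite{Agmon} made this quantitative: eigenfunctions of $-\Delta+V$ decay exponentially in the distance given by the length element $(V-E)_+^{1/2}|dx|$. For a disordered potential this distance is often too degenerate to be useful. Filoche and Mayboroda \cite{FM} proposed to look instead at the \emph{landscape function} $u$, which solves $(-\Delta+V)u=1$. With Arnold, David and Jerison \cite{ADFJM} they showed that Agmon's estimate holds with $1/u$ in place of $V$. Discrete versions followed for many-body Hamiltonians \cite{BLG} and for the tight-binding model \cite{WZ}.

Filoche, Mayboroda and Tao \cite{FMT} then found that no underlying geometry is needed. Their theorem, restated below as Theorem~\ref{main}, holds for every real symmetric matrix $A=(a_{ij})$ with non-positive off-diagonal entries. Their proof begins with a sign property of the double commutator of $A$ with a diagonal matrix, and with an identity relating two such commutators. For an eigenvector $\vp$, these are applied to $\operatorname{diag}(\vp_i/u_i)$ and a weight, which gives an energy inequality. The weight is taken to be an exponential cut off on the wells, its increments are estimated by cases, and the resulting errors are controlled by two applications of Schur's test.

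The purpose of this note is to give a more direct proof. We read the definition of the effective potential, $\vb_i=(Au)_i/u_i$, as a way of dividing up the diagonal of $A$:
\begin{equation}\label{diag}
a_{ii}=\vb_i+\sum_{j\ne i}|a_{ij}|\frac{u_j}{u_i}.
\end{equation}
The edge $\{i,j\}$ receives a share $|a_{ij}|u_j/u_i$ from one endpoint and a share $|a_{ij}|u_i/u_j$ from the other. Their geometric mean is exactly $|a_{ij}|$. Outside the wells, $a_{ii}-E$ has the surplus $\vb_i-E$ left over, and we hand out part of this too. The geometric mean then becomes $|a_{ij}|\cosh\ell$ for some $\ell\ge0$, and $\ell$ is the amount of decay that the edge contributes. Making this precise takes only the triangle inequality in each row and the arithmetic--geometric mean inequality on each edge. There is no operator identity to establish, no change of unknown to $\vp/u$, and no error term to absorb.

\section{Main results}

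Let $A=(a_{ij})$ be a matrix indexed by $[N]=\{1,\dots,N\}$, real and symmetric unless we say that it is Hermitian. We write $i\sim j$, and call $\{i,j\}$ an \emph{edge}, if $i\neq j$ and $a_{ij}\ne0$. The matrix has \emph{connectivity} at most $W$ if each index lies on at most $W$ edges. It is a \emph{$Z$-matrix} if $a_{ij}<0$ on all edges, and a \emph{non-singular $M$-matrix} if it is also positive definite. We write $\|\cdot\|$ for the $\ell^2$ norm. The definitions and theorems of this section are those of \cite[\S2]{FMT}; our contribution is the proof.

\begin{definition}[Distance]\label{dist}
Fix a vector $u$ with positive entries and a threshold $\Eb\in\mathbb R$. The \emph{effective potential}, its excess over the threshold, and the set of \emph{wells} are
\[
\vb_i=\frac{(Au)_i}{u_i},\qquad v_i=\max(\vb_i-\Eb,0),\qquad K=\{i: v_i=0\}.
\]
Give the edge $\{i,j\}$ the length
\[
\ln(1+s_{ij}),\qquad\text{where}\quad s_{ij}=\Bigl(\frac{\sqrt{v_iv_j}}{|a_{ij}|}\Bigr)^{1/2}.
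\]
For $B\subset[N]$, let $\rho(i,B)$ be the least total length of a path from $i$ to $B$, or $\infty$ if there is no such path.
\end{definition}

Note that an edge with an endpoint in $K$ has length zero. By convention $0\cdot\infty=0$, and a maximum over the empty set is $0$. The simplest form of the result concerns the landscape function.

\begin{theorem}[Localization by the landscape; {\cite[Theorem 2.5]{FMT}}]\label{land}
Let $A$ be a symmetric non-singular $M$-matrix of connectivity at most $W$, where $W\ge2$, and let $\vp$ be a unit eigenvector with eigenvalue $E$. Then $u=A^{-1}1$ has positive entries. If $\rho$ and $K$ are formed from this $u$ and $\Eb=E$, then
\[
\sum_k|\vp_k|^2e^{2\rho(k,K)/\sqrt W}\Bigl(\frac1{u_k}-E\Bigr)_+\le W\max_{i,j}|a_{ij}|.
\]
\end{theorem}

The general form allows any positive $u$, any threshold at or above the eigenvalue, and a Dirichlet condition on any set of indices.

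\begin{definition}[Local eigenvectors]
Let $D\subset[N]$. A non-zero vector $\vp$ is a \emph{local eigenvector} on $D^c$ with eigenvalue $E$ if $\vp_i=0$ for $i\in D$ and $(A\vp)_i=E\vp_i$ for $i\notin D$.
\end{definition}

\begin{theorem}[Exponential localization; {\cite[Theorem 2.7]{FMT}}]\label{main}
Let $A$ be a symmetric $Z$-matrix of connectivity at most $W$, where $W\ge2$, and let $u,\Eb,v,K,\rho$ be as in Definition~\ref{dist}. Suppose that $D\subset[N]$ and that $\vp$ is a local eigenvector on $D^c$ with eigenvalue $E\le\Eb$. Then for $0<\alpha\le\sqrt{2/W}$,
\begin{multline}\label{est}
\sum_{k\notin K}\Bigl(\Eb-E+\Bigl(1-\frac{\alpha^2W}{2}\Bigr)v_k\Bigr)|\vp_k|^2e^{2\alpha\rho(k,K\setminus D)}\\
\le\frac W2\,\|\vp\|^2\max_{i\in K\setminus D,\ j\notin K\setminus D}|a_{ij}|.
\end{multline}
In particular, taking $D=\varnothing$, $\Eb=E$, $\alpha=1/\sqrt W$ and $\|\vp\|=1$,
\begin{equation}\label{special}
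\sum_k v_k|\vp_k|^2e^{2\rho(k,K)/\sqrt W}\le W\max_{i,j}|a_{ij}|.
\end{equation}
\end{theorem}

In \cite{FMT} the entries of $u$ are required to be non-negative in the theorem and non-zero in the definition of $\rho$, so the hypothesis on $u$ is the same as here. The assumption $\Eb>0$ made there is not needed.

Section~\ref{example} shows that the range of $\alpha$ cannot be enlarged. Section~\ref{proof} contains the whole proof and relies only on the definitions above. Section~\ref{other} records what else the same argument gives.

Several of our ingredients come from earlier work.

\textbf{Weighted estimates.} Multiplying the equation by an exponentially weighted copy of the solution is Agmon's device \cite{Agmon}; see also \cite{CT}. We keep from \cite{FMT} the choice of weight, the use of $\alpha\le1$ to bound its increments, and the count of the edges entering the wells. The closest other arguments we know are \cite[Lemma IV.1]{BLG}, \cite{WZ} and \cite{KP}, which proceed through a ground state transform or a Hardy inequality. The positivity that they exploit can also be checked edge by edge. The saving here comes from putting the potential on the edges as well, so that one inequality does the work of both that positivity and the absorption of errors. The hyperbolic cosine of the increment of a weight is familiar from \cite{Davies,KR}.

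\textbf{Diagonal dominance.} Taking absolute values in a row, with scaling factors $u_j/u_i$, is the argument behind weighted Gershgorin discs \cite{Varga}. The fact that a symmetric $M$-matrix is a sum of positive semi-definite blocks of size at most two is contained in \cite{BCPT}. Lemma~\ref{split} combines such a splitting with Agmon's weight.

\textbf{Pointwise bounds.} Steinerberger \cite{St} obtains an Agmon estimate on graphs from a short maximum principle argument. A step in his distance costs $\ln(1+v_i/\deg i)$. For small $v$ this is of order $v$ rather than $\sqrt v$, so his estimate does not contain Theorem~\ref{main}.

\section{An exactly solvable example}\label{example}

Fix $\kappa>0$ and integers $n\ge1$, $L\ge3$. Arrange $N=n(L+1)$ indices in layers $0,\dots,L$ of size $n$. Put $a_{ij}=-1$ when $i$ and $j$ lie in consecutive layers, and let there be no other edges, so that $W=2n$. Take $u=1$ and choose the diagonal so that the row sums are
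\[
\vb_i=\begin{cases}
1-n(1-e^{-\kappa})&\text{on layer }0,\\
1+W(\cosh\kappa-1)&\text{on layers }1,\dots,L-1,\\
1+n(e^{\kappa}-1)&\text{on layer }L.
\end{cases}
\]
Since $(A\vp)_i=\vb_i\vp_i+\sum_{j\sim i}(\vp_i-\vp_j)$, the vector $\vp$ equal to $e^{-\kappa k}$ on layer $k$ satisfies $A\vp=\vp$. With $\Eb=1$, the set $K$ is layer $0$. For $1\le k<L$, layer $k$ lies at distance $(k-1)\lambda$ from $K$, where
\[
\lambda=\ln\bigl(1+\sqrt{W(\cosh\kappa-1)}\bigr).
\]
As $L\to\infty$, both $\|\vp\|$ and $\max|a_{ij}|$ stay bounded, whereas $\sum_iv_i\vp_i^2e^{2\alpha\rho(i,K)}$ stays bounded only if $\alpha<\kappa/\lambda$. Now $\kappa/\lambda\to\sqrt{2/W}$ as $\kappa\to0$. So for even $W$ and $\alpha>\sqrt{2/W}$, this sum admits no general bound of the form $C(\alpha,W)\|\vp\|^2\max|a_{ij}|$.

\section{The proof of the main results}\label{proof}

In the following lemma, $p_{ij}$ is the share of the $i$th diagonal entry given to the edge $\{i,j\}$, and $m_i$ is the amount kept back.

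\begin{lemma}[Splitting the diagonal]\label{split}
Let $A$ be Hermitian, let $\Omega\subset[N]$, and suppose that $(A\vp)_i=E\vp_i$ for $i\in\Omega$. Let $m_i,h_i\in\mathbb R$ and $p_{ij}\ge0$, for $i\in\Omega$ and $j\sim i$, satisfy
\begin{itemize}
\item[(a)] $m_i+\sum_{j\sim i}p_{ij}\le|a_{ii}-E|$ for all $i\in\Omega$;
\item[(b)] $|a_{ij}|\cosh(h_i-h_j)\le\sqrt{p_{ij}p_{ji}}$ for all edges $\{i,j\}\subset\Omega$.
\end{itemize}
Then
\begin{equation}\label{flux}
\sum_{i\in\Omega}m_ie^{2h_i}|\vp_i|^2\le\sum_{i\in\Omega,\ j\notin\Omega}e^{2h_i}|a_{ij}\vp_i\vp_j|.
\end{equation}
\end{lemma}

\begin{proof}
For $i\in\Omega$, the $i$th equation gives $|a_{ii}-E||\vp_i|\le\sum_{j\sim i}|a_{ij}\vp_j|$. By (a),
\[
m_i|\vp_i|\le\sum_{j\sim i}\bigl(|a_{ij}\vp_j|-p_{ij}|\vp_i|\bigr).
\]
Multiply by $e^{2h_i}|\vp_i|$ and sum over $i\in\Omega$. An edge from $i\in\Omega$ to $j\notin\Omega$ occurs once on the right and contributes at most $e^{2h_i}|a_{ij}\vp_i\vp_j|$. An edge inside $\Omega$ occurs twice. With $x_i=e^{h_i}|\vp_i|$, its two terms add up to
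\[
2|a_{ij}|\cosh(h_i-h_j)\,x_ix_j-p_{ij}x_i^2-p_{ji}x_j^2,
\]
which by (b) is at most $-(\sqrt{p_{ij}}\,x_i-\sqrt{p_{ji}}\,x_j)^2\le0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $B=K\setminus D$ and $\Omega=[N]\setminus(K\cup D)$. We apply the lemma with
\[
p_{ij}=|a_{ij}|\frac{u_j}{u_i}+\frac{\alpha^2}{2}v_i,\qquad
m_i=\Eb-E+\Bigl(1-\frac{\alpha^2W}2\Bigr)v_i,
\]
and $h_i=\alpha\min(\rho(i,B),T)$. The parameter $T>0$ serves only to keep $h$ finite.

For $i\in\Omega$ we have $\vb_i=\Eb+v_i$. Hence \eqref{diag} gives (a):
\[
\sum_{j\sim i}p_{ij}\le a_{ii}-\vb_i+\frac{\alpha^2W}2v_i=a_{ii}-E-m_i.
\]

Since $W\ge2$, we have $\alpha\le1$. So on any edge, the triangle inequality and the concavity of the logarithm give $|h_i-h_j|\le\alpha\ln(1+s_{ij})\le\ln(1+\alpha s_{ij})$. As $\cosh\ln(1+t)=1+\frac{t^2}{2(1+t)}\le1+\frac{t^2}2$ for $t\ge0$, we get (b):
\begin{equation}\label{edge}
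|a_{ij}|\cosh\ln(1+\alpha s_{ij})\le|a_{ij}|+\frac{\alpha^2}2\sqrt{v_iv_j}\le\sqrt{p_{ij}p_{ji}}.
\end{equation}
The last step is the two-term Cauchy--Schwarz inequality, in which $u$ cancels.

Thus \eqref{flux} holds. Since $\vp$ vanishes on $D$, a non-zero term on its right has $j\in B$ and $i\sim j$. This edge has length zero, so $h_i=0$. Writing $M$ for the maximum in \eqref{est}, we obtain
\[
\sum_{i\notin K}m_ie^{2h_i}|\vp_i|^2\le M\sum_{\substack{i\in\Omega,\ j\in B\\ i\sim j}}\frac{|\vp_i|^2+|\vp_j|^2}2\le\frac{MW}2\|\vp\|^2,
\]
because each index lies on at most $W$ edges. Every $m_i$ is non-negative, and letting $T\to\infty$ gives \eqref{est}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{land}]
This is \eqref{special} with $\vb_k=1/u_k$, once we recall why $u$ is positive. Split $u=u^+-u^-$ into its positive and negative parts. These have disjoint supports, so $\langle Au^+,u^-\rangle\le0$, and therefore
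\[
0\le\langle1,u^-\rangle=\langle Au,u^-\rangle\le-\langle Au^-,u^-\rangle.
\]
Positive definiteness forces $u^-=0$. Then $a_{ii}u_i\ge(Au)_i=1$, so $u_i>0$.
\end{proof}

\section{Other splittings}\label{other}

Lemma~\ref{split} ignores the signs of the entries, and it does not ask that the surplus be shared equally. To use this freedom, let $A$ be any Hermitian matrix, let $u$ be positive, and take \eqref{diag} as the definition of $\vb$. This amounts to passing to a comparison matrix, as was done for pointwise landscape bounds in \cite{Lemut}. Define $v$ and $K$ from $\vb$ and $\Eb$ as before.

Choose $0\le\theta\le1$ and numbers $q_{ij}\ge0$ with $\sum_{j\sim i}q_{ij}\le\theta$ for each $i$, and put
\[
p_{ij}=|a_{ij}|\frac{u_j}{u_i}+q_{ij}v_i.
\]
Give length zero to the edges that meet $K$. Give every other edge the length $\ell_{ij}\ge0$ determined by $|a_{ij}|\cosh\ell_{ij}=\sqrt{p_{ij}p_{ji}}$. Let $\sigma$ be the resulting path distance.

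\begin{theorem}[Localization for a general splitting]\label{general}
In this setting, every local eigenvector $\vp$ on $D^c$ with eigenvalue $E\le\Eb$ satisfies
\[
\sum_{k\notin K}\bigl(\Eb-E+(1-\theta)v_k\bigr)|\vp_k|^2e^{2\sigma(k,K\setminus D)}\le\sum_{i\notin K,\ j\in K}|a_{ij}\vp_i\vp_j|.
\]
\end{theorem}

\begin{proof}
Apply Lemma~\ref{split} on $\Omega=[N]\setminus(K\cup D)$ with $m_i=\Eb-E+(1-\theta)v_i$ and $h_i=\min(\sigma(i,K\setminus D),T)$. Condition (a) follows from \eqref{diag}, and (b) from $|h_i-h_j|\le\ell_{ij}$. As before, $h_i=0$ in every non-zero term on the right of \eqref{flux}. Let $T\to\infty$.
\end{proof}

In the setting of Theorem~\ref{main}, the choice $q_{ij}=\alpha^2/2$, $\theta=\alpha^2W/2$ gives $\sigma\ge\alpha\rho$ by \eqref{edge}. So Theorem~\ref{general} refines Theorem~\ref{main}.

One may instead share the surplus proportionally, taking $q_{ij}=\theta|a_{ij}|u_j/\sum_{k\sim i}|a_{ik}|u_k$. Then
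\[
\cosh^2\ell_{ij}=\Bigl(1+\frac{\theta v_i}{a_{ii}-\vb_i}\Bigr)\Bigl(1+\frac{\theta v_j}{a_{jj}-\vb_j}\Bigr),
\]
and the connectivity appears neither in the distance nor in the estimate. In the example of Section~\ref{example}, the edges joining two of the layers $1,\dots,L-1$ have $\cosh\ell_{ij}=1+\theta(\cosh\kappa-1)$. Their length therefore tends to the true decay rate $\kappa$ as $\theta\to1$, for every $\kappa>0$.

\end{document}
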